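\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Plasticity of the unit ball of $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine all compact metrizable spaces $K$ for which the unit ball of $C(K)$ is plastic, that is, admits no non-expansive bijections onto itself other than isometries. The condition is that every continuous surjection $K\to K$ is injective, provided that the images of non-empty open sets have interior points and the fibres over isolated points are singletons. In particular, the unit ball of $C[0,1]$ is not plastic, and for zero-dimensional metrizable $K$ the ball is plastic exactly when $K$ has finitely many accumulation points. The condition is sufficient for all compact Hausdorff spaces, which gives the plasticity of the unit ball of $\ell_\infty(\Gamma)$ for every set $\Gamma$.
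\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{non-expansive} if it is $1$-Lipschitz, and it is an \emph{isometry} if it preserves all distances. In the terminology of S.~A.~Naimpally, Z.~Piotrowski and E.~J.~Wingler \cite{NPW}, a metric space is \emph{plastic} if its only non-expansive bijections onto itself are isometries. Totally bounded spaces have this property. In 2016, B.~Cascales, V.~Kadets, J.~Orihuela and E.~J.~Wingler \cite{CKOW} established it for the unit ball of a strictly convex Banach space and asked whether it holds for all unit balls. Further positive results followed in \cite{KZ16,KZ18,AKZ}.

The study of spaces of continuous functions began with N.~Leo \cite{Leo}, who proved that the unit ball of $c$ is plastic and obtained the same conclusion in $c_0$ for bijections with a continuous inverse. M.~Fakhoury \cite{Fak} extended the first result to $C(K)$, where $K$ is compact metrizable and has finitely many accumulation points. The same paper shows that if $K$ is zero-dimensional and has a dense set of isolated points, then every non-expansive homeomorphism of the unit ball of $C(K)$ is an isometry, and it raises the problem of removing the continuity of the inverse. In 2026, J.~Tang \cite{Tang} proved the plasticity of the unit ball of $c_0$. R.~Haller and N.~Leo \cite{HL} did so for $\ell_\infty$, leaving open the case of $\ell_\infty(\Gamma)$ with uncountable $\Gamma$. The general question, however, has a negative answer. M.~J.~Colbrook and S.~Sadeghi \cite{CS} presented a non-expansive bijection from the unit ball of $\ell_1$ onto that of $c_0$ and deduced that the unit ball of $c_0(\N,\ell_1)\oplus_\infty c_0$ is not plastic. To our knowledge, no metrizable $K$ with infinitely many accumulation points has been settled.

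In this paper we solve the problem for all separable $C(K)$ spaces. Call a continuous surjection $\tau\colon K\to L$ between compact Hausdorff spaces \emph{admissible} if
\begin{enumerate}[(a)]
\item $\tau(O)$ has non-empty interior for every non-empty open set $O\subset K$;
\item $\tau^{-1}(y)$ is a single point for every isolated point $y\in L$.
\end{enumerate}

\begin{theorem}\label{main}
Let $K$ and $L$ be compact Hausdorff spaces. If every admissible map $K\to L$ is injective, then every non-expansive bijection from the unit ball of $C(K)$ onto the unit ball of $C(L)$ is an isometry. If $K$ and $L$ are metrizable, then the converse also holds.
\end{theorem}

Taking $K=L$ gives a topological criterion for plasticity. It shows that the unit balls of $C[0,1]$, of $C(\{0,1\}^\N)$ and of $C[0,\omega^2]$ are not plastic. Among zero-dimensional metrizable compacta, those treated in \cite{Fak} turn out to be the only ones with a plastic ball, so the continuity of the inverse cannot be removed from the second result of \cite{Fak}. On the positive side, we obtain $\ell_\infty(\Gamma)$ for every $\Gamma$, as well as examples with $K$ connected and infinite.

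The earlier proofs in \cite{Leo,Fak,HL} recover a map on the isolated points from coverings of the ball by two balls of radius one. For zero-dimensional $K$ with dense isolated points, Fakhoury extends this map to a continuous surjection of $K$, and observes that such a surjection need not be injective when $K=[0,\omega^2]$. We obtain a surjection by a compactness argument that needs neither isolated points nor clopen sets. We then show that its injectivity is exactly what is needed. Our construction of non-isometric bijections follows the same overall plan as \cite{CS}. The ball is split into a closed set and a sequence of disjoint open sets, and each open set contains a closed set, indexed by the branches of a tree, that covers a Borel set missed so far. The proof in \cite{CS} relies on the geometry of $\ell_1$ and on coordinatewise extension of maps into $c_0$. The maps needed here are built differently, from the fibres of $\tau$.

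\section{Preliminaries and notation}

The scalars are real, and compact spaces are non-empty and Hausdorff. Denote the closed unit ball of $C(K)$ by $B_K$ and the set of accumulation points of $K$ by $K'$. Constant functions are identified with their values. A statement holds \emph{near} a point or a set if it holds on some neighbourhood of it. Urysohn's lemma will be used without mention. Note that if $\tau\colon K\to L$ is admissible, then $p$ is isolated if and only if $\tau(p)$ is isolated. Thus $\tau$ maps $K\setminus K'$ bijectively onto $L\setminus L'$, and it maps $K'$ onto $L'$.

Write $t^+=\max(t,0)$, and let $\med$ denote the median of three numbers. The median is $1$-Lipschitz for the maximum norm on $\R^3$. For $r\geq0$ put
\[\kappa_r(t)=\med(-r,t,r),\qquad S_r(t)=t-\kappa_r(t).\]
These operations are applied to functions pointwise. We have
\[|S_r(t)-S_{r'}(t')|\leq|t-t'|+|r-r'|.\]

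We need two classical facts due to Lusin and Souslin.

\begin{theorem}[{\cite[Theorems 13.7 and 15.1]{Kechris}}]\label{LS}
Every Borel subset of a Polish space is the image of a closed subset of $\N^\N$ under a continuous injection. The image of a Borel subset of a Polish space under a continuous injection into a Polish space is Borel.
\end{theorem}

The following observation will be used to check that maps defined by cases are non-expansive.

\begin{lemma}\label{selection}
Let $f,f_1,\dots,f_n$ be real functions on a convex subset of a normed space. If $f$ is continuous, each $f_i$ is $1$-Lipschitz, and $f(x)\in\{f_1(x),\dots,f_n(x)\}$ for all $x$, then $f$ is $1$-Lipschitz.
\end{lemma}
\begin{proof}
Fix $x$. By continuity, for every $x'$ near $x$ there is an $i$ such that $f=f_i$ at both $x$ and $x'$. Hence $|f(x')-f(x)|\leq\|x'-x\|$ for $x'$ near $x$. It follows that the last point $x$ of a segment $[x_0,x_1]$ satisfying $|f(x)-f(x_0)|\leq\|x-x_0\|$ is $x_1$.
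\end{proof}

\section{The associated map}\label{sec:assoc}

In this section and the next, $K$ and $L$ are arbitrary compact spaces, $F\colon B_K\to B_L$ is a non-expansive bijection, and $G=F^{-1}$. Our first aim is to extract an admissible map from $F$. We begin with a special case of the observations in \cite[Theorem 2.3]{CKOW}, and include the proof because the two spaces may differ.

\begin{lemma}
We have $F(0)=0$. The function $\alpha=G(1)$ takes only the values $\pm1$, and $G(-1)=-\alpha$.
\end{lemma}
\begin{proof}
Zero is the only function within distance one of both $1$ and $-1$. So $F(z)=0$ whenever $z\in B_K$ is within distance one of both $G(1)$ and $G(-1)$. This applies to $z=0$, and by injectivity to no other $z$. The midpoint of $G(1)$ and $G(-1)$ is such a $z$, so $G(-1)=-\alpha$. Then $1-|\alpha|$ is also such a $z$, so $|\alpha|=1$.
\end{proof}

Replacing $F$ by $x\mapsto F(\alpha x)$, we assume from now on that $F(1)=1$ and $F(-1)=-1$. Since $\|x-1\|=1-\min x$ and $\|x+1\|=1+\max x$, we get
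\begin{equation}\label{range}
\min x\leq F(x)\leq\max x\qquad(x\in B_K).
\end{equation}
In particular, $F$ fixes the constants.

\begin{lemma}\label{tau}
There is a continuous map $\tau\colon K\to L$ such that, for all $p\in K$, $h\in B_L$ and $\theta\in\{-1,1\}$,
\begin{equation}\label{key}
h=\theta\text{ near }\tau(p)\quad\Longrightarrow\quad G(h)(p)=\theta.
\end{equation}
\end{lemma}
\begin{proof}
Fix $p$. Call $y\in L$ a $\theta$-point if $G(h)(p)=\theta$ for every $h\in B_L$ that equals $\theta$ near $y$. Suppose that there is no $\theta$-point. By compactness, there are $h_1,\dots,h_n\in B_L$ such that $G(h_i)(p)\ne\theta$ for all $i$ and the sets $\{h_i=\theta\}$ cover $L$. Put
\[w=\min\big(1,\,1-\theta G(h_1),\dots,1-\theta G(h_n)\big).\]
Then $0\leq w\leq1$, $w(p)>0$ and $\|G(h_i)+\theta w\|\leq1$ for all $i$. Hence $\|h_i-F(-\theta w)\|\leq1$ for all $i$, which gives $\theta F(-\theta w)\geq0$ on $L$. The opposite inequality holds by \eqref{range}. So $F(-\theta w)=0=F(0)$, contrary to injectivity.

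Thus there are both a $1$-point and a $(-1)$-point. Any $1$-point coincides with any $(-1)$-point, since otherwise some $h\in B_L$ would equal $1$ near the first and $-1$ near the second. Define $\tau(p)$ to be this common point. Then \eqref{key} holds.

Let $V$ be an open neighbourhood of $\tau(p)$. Choose $h\in B_L$ equal to $1$ near $\tau(p)$ and to $-1$ near $L\setminus V$. By \eqref{key}, the open set $\{G(h)>0\}$ contains $p$ and is mapped into $V$. So $\tau$ is continuous.
\end{proof}

\begin{lemma}\label{admissible}
The map $\tau$ is admissible.
\end{lemma}
\begin{proof}
If $\tau(K)\ne L$, then some $h\in B_L$ other than $1$ equals $1$ near $\tau(K)$. By \eqref{key}, $G(h)=1=G(1)$, which is impossible. So $\tau$ is onto.

Let $w\in B_K$ be non-negative and non-zero, and let $S$ be the closure of $\{w>0\}$. Then $F(w)$ is also non-negative and non-zero. We claim that it vanishes outside $\tau(S)$. Given $y\notin\tau(S)$, choose $h\in B_L$ with $h(y)=-1$ and $h=1$ near $\tau(S)$. Then $G(h)=1$ on $S$, so $\|G(h)-w\|\leq1$ and $F(w)(y)\leq h(y)+1=0$. This proves the claim. Taking $S$ inside a given non-empty open set gives (a).

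Suppose that the fibre over an isolated point $y$ has at least two points. The fibre is open, so it contains the supports of two disjointly supported, non-negative, non-zero functions $w_1,w_2\in B_K$. By the claim, $F(tw_i)=f_i(t)\chi_{\{y\}}$ for $t\in[0,1]$, where $f_i$ is continuous and $f_i(0)=0<f_i(1)$. Then $f_1(s)=f_2(t)>0$ for some $s$ and $t$, contrary to injectivity. This gives (b).
\end{proof}

\section{The injective case}

Suppose now that $\tau$ is injective, and hence a homeomorphism. After replacing $F$ by $x\mapsto F(x)\circ\tau$, we may assume that $K=L$ and that $\tau$ is the identity. We are going to prove that $F$ is the identity. The map $x\mapsto-F(-x)$ also satisfies \eqref{range} and \eqref{key}, and the words ``by symmetry'' will refer to this fact.

\begin{lemma}\label{dom}
For all $x\in B_K$ and $p\in K$, the number $F(x)(p)$ lies between $0$ and $x(p)$.
\end{lemma}
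\begin{proof}
By symmetry, it suffices to show that $F(x)(p)\leq b$, where $b=x(p)^+$. Let $\eps>0$. Choose $h\in B_K$ equal to $1$ near $\{x\geq b+\eps\}$ and to $-1$ near $\{x\leq-\eps\}\cup\{p\}$. By \eqref{key}, $G(h)$ takes the same values on these two sets, so $\|G(h)-x\|\leq1+b+\eps$. Therefore $F(x)(p)\leq h(p)+1+b+\eps=b+\eps$.
\end{proof}

For the inverse map this gives
\begin{equation}\label{dominv}
h(p)>0\ \Rightarrow\ G(h)(p)\geq h(p),\qquad h(p)<0\ \Rightarrow\ G(h)(p)\leq h(p).
\end{equation}
The next three lemmas show that $G$ also respects open sets of zeros.

\begin{lemma}\label{lowest}
Let $0<t<1$ and $h\in B_K$. If $h\geq t$ on $K$ and $h=t$ near $p$, then $G(h)(p)=t$.
\end{lemma}
\begin{proof}
Put $x=G(h)$. By \eqref{dominv}, $x\geq t$. Suppose that $x(p)>t$, and let $U$ be an open neighbourhood of $p$ on which $h=t$. Choose $g\in C(K)$ with $0\leq g\leq x-t$, $g(p)>0$ and $g=0$ outside $U$. Put $s=(1+t)/2$ and $z=s+g/2$. Then $s\leq z\leq1$ and
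\[s-1\leq z-x\leq(1-x)/2,\]
so $\|z-x\|\leq(1-t)/2$. Hence $F(z)\leq t+(1-t)/2=s$ on $U$. Outside $U$ we have $F(z)\leq z=s$ by Lemma~\ref{dom}. Finally, $F(z)\geq s$ by \eqref{range}. Thus $F(z)=s=F(s)$, although $z\ne s$.
\end{proof}

\begin{lemma}\label{half}
If $\|x\|\leq1/2$, then $F(x)=x$.
\end{lemma}
\begin{proof}
Fix $p\in K$ and $\eps\in(0,1)$, and let $U=\{x>x(p)-\eps\}$. Choose $h$ with $\eps\leq h\leq1$, $h(p)=1$ and $h=\eps$ near $K\setminus U$. Then $\eps\leq G(h)\leq1$, and $G(h)=\eps$ outside $U$ by Lemma~\ref{lowest}. Since $1-x(p)\geq1/2$, it follows that $\|G(h)-x\|\leq1-x(p)+\eps$. Hence $F(x)(p)\geq x(p)-\eps$. So $F(x)\geq x$, and by symmetry $F(x)\leq x$.
\end{proof}

\begin{lemma}\label{zero}
If $h\in B_K$ vanishes near $p$, then $G(h)(p)=0$.
\end{lemma}
\begin{proof}
Put $x=G(h)$. By symmetry, it suffices to exclude $x(p)>0$. In that case, let $U$ be an open neighbourhood of $p$ on which $h=0$ and $x>0$. Choose $g\in C(K)$ with $0\leq g\leq1$, $g(p)=1$ and $g=0$ outside $U$, and put $z=(x+g)/2$. Then $\|z-x\|\leq1/2$, so $|F(z)|\leq1/2$ on $U$. Outside $U$ we have $|F(z)|\leq|z|\leq1/2$. By Lemma~\ref{half}, $F(F(z))=F(z)$, and hence $F(z)=z$. But $z(p)>1/2$, a contradiction.
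\end{proof}

Call $s\in[0,1)$ \emph{good} if $G(h)(p)=h(p)$ whenever $h\in B_K$ and $|h|\leq s$ near $p$. We have just seen that $0$ is good. As in the main lemma of \cite{Fak}, we now raise this level step by step.

\begin{lemma}\label{raise}
If $s$ is good, then so is every non-negative number smaller than $s^*=(1+s)/2$.
\end{lemma}
\begin{proof}
Let $x\in B_K$, $p\in K$ and $b=\min(x(p),s^*)$. We claim that $F(x)(p)\geq b$. For $b\leq0$ this follows from Lemma~\ref{dom}. Let $b>0$ and put $a=(2b-1)^+$. Then
\[0\leq a\leq s,\qquad a<b,\qquad b-a\leq1-b.\]
Fix $\eps\in(0,b-a)$. Let $\Theta$ be the odd continuous function on $[-1,1]$ that equals $\min(t,a)$ on $[0,b-\eps]$, is affine on $[b-\eps,b]$, and equals $1$ on $[b,1]$. Put $h=\Theta\circ x$ and $z=G(h)$. Let us check that $|z(q)-x(q)|\leq1-b+\eps$ for all $q\in K$. By symmetry, assume $x(q)\geq0$.
\begin{itemize}
\item If $x(q)<b-\eps$, then $|h|\leq s$ near $q$. So $z(q)=\min(x(q),a)$, and the difference is at most $b-a$.
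\item If $x(q)\geq b$, then $z(q)=1$ by \eqref{dominv}, and the difference is at most $1-b$.
\item If $b-\eps\leq x(q)<b$, then $h\geq a$ near $q$. Either $h=a$ near $q$, and then $z(q)=a$ because $s$ is good, or $q$ lies in the closure of $\{h>a\}$, and then $z(q)\geq a$ by \eqref{dominv}. In both cases the difference is at most $\max(b-a,1-b+\eps)$.
\end{itemize}
Since $h(p)=1$, we get $F(x)(p)\geq b-\eps$, and the claim follows.

By the claim and by symmetry,
\[\min(x(p),s^*)\leq F(x)(p)\leq\max(x(p),-s^*).\]
Consequently, $|F(x)(p)|<s^*$ implies $F(x)(p)=x(p)$. Apply this to $x=G(h)$ for an arbitrary $h\in B_K$.
\end{proof}

\begin{theorem}\label{rigid}
Let $F\colon B_K\to B_L$ be a non-expansive bijection, and let $\tau$ be the admissible map associated with it in Section~\ref{sec:assoc}. Then $F$ is an isometry if and only if $\tau$ is injective.
\end{theorem}
\begin{proof}
Let $\tau$ be injective, and normalize $F$ as in this section. By Lemmas~\ref{zero} and~\ref{raise}, all numbers in $[0,1)$ are good. So $F$ fixes the open unit ball pointwise, and by continuity it is the identity.

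Now let $\tau(p)=\tau(p')=y$ with $p\ne p'$. Take $x\in B_K$ with $x(p)=1$ and $x(p')=-1$, and a sign $\theta$ with $\theta F(x)(y)\geq0$. There is an $h\in B_L$ that equals $\theta$ near $y$ and satisfies $\|h-F(x)\|\leq3/2$. By \eqref{key}, $\|G(h)-x\|=2$, so $F$ is not an isometry.
\end{proof}

\section{The non-injective case}

In this section $K$ and $L$ are compact metrizable spaces and $\tau\colon K\to L$ is a non-injective admissible map. We are going to construct a non-expansive bijection $B_K\to B_L$ that is not an isometry. We first define a non-expansive injection $F_0$. Then we modify it on a sequence of disjoint open sets so that all missing values are attained.

Let $N\ne\emptyset$ be the set of points of $L$ whose fibre has more than one point. Neither $N$ nor $\tau^{-1}(N)$ contains an isolated point of $L$ or $K$, respectively. Fix a finite or infinite sequence $y_1,y_2,\dots$ of distinct points of $N$ that is dense in $N$. For $z\in C(K)$ and non-empty $A\subset K$ put
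\[m(z,A)=\med\big(\inf\nolimits_Az,\,0,\,\sup\nolimits_Az\big).\]
This is an odd $1$-Lipschitz function of $z$.

Take a countable base of $K$. List without repetition, as $O_1,O_2,\dots$, its non-empty members that contain no isolated points, together with all singletons of isolated points. Every non-empty open set contains some $O_j$. Choose inductively points $w_j$ in the interior of $\tau(O_j)$ so that $y_1,w_1,w_2,\dots$ are distinct. This is possible. If $O_j$ is a singleton, then its image is an isolated point lying in no other $\tau(O_i)$. Otherwise the interior of $\tau(O_j)$ is non-empty and contains no isolated points, so it is infinite. Choose $g_j\in C(L)$ with $0\leq g_j\leq1$ and $g_j(w_j)=1$ that vanishes at $y_1,w_1,\dots,w_{j-1}$ and outside $\tau(O_j)$. Thus
\begin{equation}\label{meets}
g_j(y)>0\quad\Longrightarrow\quad O_j\cap\tau^{-1}(y)\ne\emptyset.
\end{equation}
Put $\eps_j=2^{-j}/10$ and define $E\colon B_K\to C(L)$ by
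\[E(z)=\sum_j\eps_j\,m(z,O_j)\,g_j.\]
The map $E$ is $\frac1{10}$-Lipschitz, $E(0)=0$, and $E(B_K)$ is relatively compact.

\begin{lemma}\label{Einj}
The map $E$ is injective.
\end{lemma}
\begin{proof}
Let $E(z)=E(z')$. Evaluating at $w_1,w_2,\dots$ in turn gives $m(z,O_j)=m(z',O_j)$ for all $j$. Suppose that $z(p)>z'(p)$ for some $p$. There are non-zero numbers $a>b$ of the same sign and an index $j$ such that $z>a$ and $z'<b$ on $O_j$. Then $m(z,O_j)\geq a>b\geq m(z',O_j)$, a contradiction. So $z\leq z'$, and likewise $z'\leq z$.
\end{proof}

The following identity is the reason for this choice of $E$. Let $r\geq0$, $v\in\R$, $y\in L$ and $I\subset\N$. Suppose that each $O_j$ with $j\in I$ contains a point at which $x\geq r$. Then $m(S_rx,O_j)=\max(\inf_{O_j}x,r)-r$ for $j\in I$, so
\begin{multline}\label{convex}
vr+\sum_{j\in I}\eps_jg_j(y)\,m(S_rx,O_j)\\
=\Big(v-\sum_{j\in I}\eps_jg_j(y)\Big)r+\sum_{j\in I}\eps_jg_j(y)\max\big(\inf\nolimits_{O_j}x,\,r\big).
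\end{multline}
If $v\geq1/10$, then the coefficients on the right are non-negative and add up to $v$. Hence, when $r$ is a $1$-Lipschitz function of $x$, the right-hand side is a $v$-Lipschitz function of $x$.

For $x\in B_K$ put
\[\mu(x)=\inf_{y\in N}\big|m\big(x,\tau^{-1}(y)\big)\big|.\]
The function $\mu\colon B_K\to[0,1]$ is even and $1$-Lipschitz. On each fibre over $N$, the function $\kappa_{\mu(x)}(x)$ is identically $\mu(x)$ or identically $-\mu(x)$. So it is constant on all fibres. Since $\tau$ is a quotient map, there is a unique $\psi(x)\in B_L$ with $\psi(x)\circ\tau=\kappa_{\mu(x)}(x)$. Note that
\begin{equation}\label{extremum}
\psi(x)\text{ attains its maximum or its minimum at each point of }N.
\end{equation}
Define
\[F_0(x)=\psi(x)+E\big(S_{\mu(x)}x\big).\]

\begin{lemma}\label{F0}
The map $F_0$ is a non-expansive injection from $B_K$ into $B_L$. If $\mu(x)=0$, then $F_0(x)=E(x)$. If $h\in B_L$ and $|h|=1$ on $N$, then $\mu(h\circ\tau)=1$ and $F_0(h\circ\tau)=h$.
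\end{lemma}
\begin{proof}
The last two assertions and the continuity of $F_0$ follow from the definitions. Write $\mu=\mu(x)$. We have $\|F_0(x)\|\leq\mu+(1-\mu)/10\leq1$.

Fix $y\in L$ and let $I=\{j:g_j(y)>0\}$. Denote by $\Lambda(x)$ the right-hand side of \eqref{convex} with $v=1$ and $r=\mu(x)$. For every $x$, one of the following cases occurs.
\begin{itemize}
\item $\mu=0$. Then $F_0(x)(y)=E(x)(y)$.
\item $\psi(x)(y)=\mu>0$. Then $x\geq\mu$ on $\tau^{-1}(y)$, so $F_0(x)(y)=\Lambda(x)\geq\mu$ by \eqref{meets} and \eqref{convex}.
\item $\psi(x)(y)=-\mu<0$. Then likewise $F_0(x)(y)=-\Lambda(-x)\leq-\mu$.
\item $|\psi(x)(y)|<\mu$. Then $\tau^{-1}(y)$ is a single point $p$ and $(S_\mu x)(p)=0$. By \eqref{meets}, $m(S_\mu x,O_j)=0$ for $j\in I$, so $F_0(x)(y)=\psi(x)(y)=x(p)$.
\end{itemize}
Lemma~\ref{selection} shows that $x\mapsto F_0(x)(y)$ is $1$-Lipschitz. So $F_0$ is non-expansive.

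Since all $g_j$ vanish at $y_1$, we have $\mu=|F_0(x)(y_1)|$. The four cases show that $\psi(x)=\kappa_\mu(F_0(x))$. Thus $F_0(x)$ determines $\mu$, then $\psi(x)$, and then $S_\mu x$ by Lemma~\ref{Einj}. So it determines $x=\psi(x)\circ\tau+S_\mu x$.
\end{proof}

Next we cover the remaining part of $B_L$ by small sets. Fix a countable dense set $\calD\subset C(L)$. A \emph{box} is a set $\{h\in C(L):l\leq h\leq u\}$, where $l=\kappa_1(d-\gamma)$ and $u=\kappa_1(d+\gamma)$ for some $d\in\calD$ and some rational $\gamma\in(0,1/2000)$. A box lies in $B_L$ and has diameter at most $1/1000$. We say that it has \emph{type $i$} if $|l(y_i)|<1$ and $|u(y_i)|<1$, while for each $j<i$ we have $u(y_j)=1$ or $l(y_j)=-1$.

Let $Q_1,Q_2,\dots$ list all boxes that have a type, each of them infinitely many times. Denote the bounds of $Q_n$ by $l_n,u_n$ and its type by $i_n$. Choose $\delta_n\in(0,1)$ and an open neighbourhood $V_n$ of $y_{i_n}$ such that
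\[|l_n|\leq1-\delta_n\quad\text{and}\quad|u_n|\leq1-\delta_n\quad\text{on }V_n.\]
If $h\in B_L$ and $|h|$ is not identically $1$ on $N$, then $h$ belongs to infinitely many $Q_n$. Indeed, let $i$ be the least index with $|h(y_i)|<1$. Any box with $2\gamma<1-|h(y_i)|$ and $\|d-h\|\leq\gamma$ contains $h$ and has type $i$.

\begin{lemma}\label{markers}
For each $n$ there are disjoint closed sets $M_n^+,M_n^-\subset K$ such that the following hold.
\begin{enumerate}[1)]
\item Both sets meet $\tau^{-1}(y_{i_n})$.
\item If $k\ne n$, then $M_k^+\cap M_n^-\ne\emptyset$ or $M_k^-\cap M_n^+\ne\emptyset$.
\item If $u_n(y)>1/2$, then the sum of $\eps_jg_j(y)$ over all $j$ with $O_j\cap M_n^+=\emptyset$ is zero for $y\notin V_n$ and at most $\delta_n/4$ for $y\in V_n$. The same holds with $M_n^-$ if $l_n(y)<-1/2$.
\item Some point of $M_n^+$ is a limit of points outside $M_n^+$.
\end{enumerate}
\end{lemma}
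\begin{proof}
For each $i$ fix distinct points $p_i,p_i'\in\tau^{-1}(y_i)$. We construct the sets by induction, making $M_n^-$ a neighbourhood of $p'_{i_n}$. Given $n$, put $i=i_n$ and choose $J$ with $\sum_{j>J}\eps_j\leq\delta_n/4$. The open sets
\[\Omega^+=\{u_n\circ\tau>1/2\},\qquad\Omega^-=\{l_n\circ\tau<-1/2\}\]
have disjoint closures, because $u_n-l_n<1$. In each non-empty set of the form $O_j\cap\Omega^\pm$ with $j\leq J$, mark a point other than $p_i$ and $p_i'$. This is possible because $p_i$ and $p_i'$ are not isolated. Let $U$ be an open set without marked points such that $\{p_i,p_i'\}\subset U\subset\tau^{-1}(V_n)$. Choose a point $q\in U\setminus\{p_i,p_i'\}$ that lies in $M_k^-$ for all $k<n$ with $i_k=i$. It exists because these sets are neighbourhoods of $p_i'$. Finally, let $C\subset U$ be a closed neighbourhood of $p_i'$ that contains neither $p_i$ nor $q$. Define
\[M_n^+=\big(\overline{\Omega^+}\setminus U\big)\cup\{p_i,q\},\qquad M_n^-=\big(\overline{\Omega^-}\setminus U\big)\cup C.\]

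Item 1) is clear, and $p_i$ is a point as in item 4). For item 3), let $u_n(y)>1/2$ and $g_j(y)>0$. By \eqref{meets}, $O_j$ meets the fibre $\tau^{-1}(y)\subset\Omega^+$. If $y\notin V_n$, then this fibre lies in $M_n^+$. If $j\leq J$, then $O_j\cap M_n^+$ contains a marked point. This proves item 3) for $M_n^+$, and the proof for $M_n^-$ is the same.

For two indices of the same type, item 2) follows from the choice of $q$. If $i_k<i_n$, then $y=y_{i_k}$ satisfies $u_n(y)=1$ or $l_n(y)=-1$. In particular $y\notin V_n$, so $\tau^{-1}(y)$ lies in $M_n^+$ or in $M_n^-$. This fibre meets both $M_k^+$ and $M_k^-$, which gives item 2).
\end{proof}

Define a concave $1$-Lipschitz function on $B_K$ by
\[\rho_n(x)=\min\Big(\min_{M_n^+}x,\ \min_{M_n^-}(-x)\Big),\]
and put
\[W_n=\{x\in B_K:\rho_n(x)>0\},\qquad\widehat W_n=\{x\in B_K:\rho_n(x)\geq0\}.\]
Both sets are convex. By item 1), $\mu=0$ on $\widehat W_n$, so $F_0=E$ there. By item 2), $W_k\cap\widehat W_n=\emptyset$ for $k\ne n$. The sets $W_n$ are the open sets on which $F_0$ will be modified.

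The next lemma allows $W_n$ to cover any Borel part of $Q_n$. It plays the role of \cite[Lemma 2.1]{CS}.

\begin{lemma}\label{tree}
For every $n$ and every Borel set $Z\subset Q_n$ there are a closed set $A\subset\{x\in B_K:\rho_n(x)=1\}$ and a $\frac12$-Lipschitz map $H\colon B_K\to C(L)$ such that $H$ maps $A$ bijectively onto $Z$ and $H(B_K\setminus A)\subset\spn\calD$.
\end{lemma}
\begin{proof}
If $Z=\emptyset$, take $A=\emptyset$ and $H=0$. Otherwise, Theorem~\ref{LS} gives a closed set $\Delta\subset\N^\N$ and a continuous bijection $f\colon\Delta\to Z$. Fix a complete metric on $\Delta$, and put $r=1/1000$ and $\calP_0=\{\Delta\}$. Since $\Delta$ is zero-dimensional and separable, there are successively refining countable partitions $\calP_k$, $k\geq1$, of $\Delta$ into non-empty clopen sets $P$ such that $P$ has diameter at most $2^{-k}$ and $f(P)$ has diameter at most $r16^{-k}$. We regard members of different partitions as different objects. For $P\in\calP_k$ with $k\geq1$, let $P^-$ be the member of $\calP_{k-1}$ containing $P$. For $t\in\Delta$, let $P_k(t)$ be the member of $\calP_k$ containing $t$. For $P\in\calP_k$ with $k\geq0$, choose $d_P\in\calD$ within $r16^{-k}$ of some point of $f(P)$. Then
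\[d_{P_k(t)}\to f(t),\qquad\|d_P-d_{P^-}\|\leq34r16^{-k}\quad(P\in\calP_k,\ k\geq1).\]

Choose $a_\Delta\in B_K$ equal to $1$ on $M_n^+$ and to $-1$ on $M_n^-$. By item 4) of Lemma~\ref{markers}, the open set $\{a_\Delta>0\}\setminus M_n^+$ is infinite. So there are disjointly supported non-negative functions $b_P$ of norm one, $P\in\bigcup_{k\geq1}\calP_k$, that vanish outside this set. For $P\in\calP_k$, $k\geq1$, put
\[a_P=a_{P^-}-8^{-k}b_P,\qquad\lambda_P(x)=\med\big(0,\ 2-4\cdot8^k\|x-a_P\|,\ 1\big).\]
For $t\in\Delta$ put $a_t=\lim_ka_{P_k(t)}$. Then $a_t\in B_K$, $\rho_n(a_t)=1$ and $\|a_t-a_{P_k(t)}\|=8^{-k-1}$. Let $A=\{a_t:t\in\Delta\}$.

The function $\lambda_P$ equals $1$ where $\|x-a_P\|\leq8^{-k}/4$ and vanishes where $\|x-a_P\|\geq8^{-k}/2$. Distinct $P,P'\in\calP_k$ satisfy $\|a_P-a_{P'}\|\geq8^{-k}$. So at each point at most one $\lambda_P$ with $P\in\calP_k$ is non-zero. Moreover, if $k\geq2$ and $\lambda_P(x)>0$, then $\|x-a_{P^-}\|<\frac32\cdot8^{-k}$, so $\lambda_{P^-}(x)=1$. Define
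\[H(x)=d_\Delta+\sum_{k\geq1}\sum_{P\in\calP_k}\lambda_P(x)(d_P-d_{P^-}).\]
The $k$-th inner sum has Lipschitz constant at most $2\cdot4\cdot8^k\cdot34r16^{-k}=272r2^{-k}$. Hence $H$ is $\frac12$-Lipschitz.

If $x=a_t$, then $\lambda_{P_k(t)}(x)=1$ for all $k$, and the sum telescopes to $H(x)=f(t)$. So $H$ maps $A$ bijectively onto $Z$. Conversely, if infinitely many $\lambda_P(x)$ are non-zero, then the corresponding sets $P$ form a decreasing sequence. By completeness this sequence is $(P_k(t))$ for some $t$, and then $x=a_t$. Therefore $H(x)\in\spn\calD$ for $x\notin A$. It also follows that $A$ is the set where all the continuous functions $\sum_{P\in\calP_k}\lambda_P$ equal $1$, so $A$ is closed.
\end{proof}

We also need room for the images of the points of $W_n\setminus A$. Let $Y_0$ be the linear span of $\overline{E(B_K)}$ together with all functions
\[\med(tl_n,d,tu_n),\qquad n\in\N,\quad t\in[0,1],\quad d\in\spn\calD.\]
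The span of a $\sigma$-compact set is $\sigma$-compact. Hence $\spn\calD$ is $\sigma$-compact, and so is $Y_0$.

\begin{lemma}\label{operators}
There are linear operators $T_n\colon\ell_\infty\to C(L)$, $n\geq1$, such that the spaces $Y_n=Y_{n-1}+T_n(\ell_\infty)$ are $\sigma$-compact and the following hold.
\begin{enumerate}[1)]
\item $\|T_n\|\leq\delta_n/8$, and every $T_n\xi$ vanishes outside $V_n$.
\item If $f\in Y_{n-1}$ and $\xi\ne0$, then $f+T_n\xi$ attains neither its maximum nor its minimum at $y_{i_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $Y_{n-1}$ has been constructed, and write it as an increasing union of compact sets $C_k$. Each $C_k$ is equicontinuous, and the point $y=y_{i_n}$ is not isolated. So there are distinct points $v_k\in V_n\setminus\{y\}$ converging to $y$ such that $|f(v_k)-f(y)|\leq4^{-k}$ for $f\in C_k$. Choose disjointly supported $\varphi_k\in C(L)$ with $0\leq\varphi_k\leq1$ and $\varphi_k(v_k)=1$ that vanish at $y$ and outside $V_n$. Let $\nu\colon\N\to\N$ take each value at infinitely many even and infinitely many odd arguments. Put
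\[T_n\xi=\frac{\delta_n}{8}\sum_k(-2)^{-k}\xi_{\nu(k)}\varphi_k.\]
Item 1) holds. The image of the unit ball of $\ell_\infty$ is a continuous image of $[-1,1]^\N$, so $Y_n$ is $\sigma$-compact. Let $f\in Y_{n-1}$ and $\xi_j\ne0$. For large $k$ with $\nu(k)=j$, the number $(f+T_n\xi)(v_k)-(f+T_n\xi)(y)$ differs from $\delta_n(-2)^{-k}\xi_j/8$ by at most $4^{-k}$. So it takes both signs, which gives item 2).
\end{proof}

The sets $R_n=Y_n\setminus Y_{n-1}$ are Borel and pairwise disjoint. By item 2), $T_n\xi\notin Y_{n-1}$ for $\xi\ne0$. Moreover,
\begin{equation}\label{avoid}
R_n\cap F_0(B_K)=\emptyset.
\end{equation}
Indeed, suppose that $F_0(x)=f+T_n\xi$ with $f\in Y_{n-1}$ and $\xi\ne0$. Since $F_0(x)-\psi(x)\in Y_0$, we get $\psi(x)\in Y_{n-1}+T_n\xi$. Then item 2) contradicts \eqref{extremum}.

Now we can describe the modification on a single set $W_n$.

\begin{lemma}\label{cap}
For every $n$ and every Borel set $Z\subset Q_n\setminus R_n$ there is a non-expansive map $F_n\colon\widehat W_n\to B_L$ that agrees with $F_0$ where $\rho_n=0$, is injective on $W_n$, and satisfies
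\[Z\subset F_n(W_n)\subset Z\cup R_n.\]
\end{lemma}
\begin{proof}
We omit the index $n$ from $\rho,l,u,V,\delta,T$ and $M^\pm$. Take $A$ and $H$ from Lemma~\ref{tree}, and a dense sequence $(q_j)$ in $K$. For $x\in\widehat W_n$ put
\[\xi(x)=(1,x(q_1),x(q_2),\dots),\qquad\eta(x)=\min\big(\rho(x),\dist(x,A)\big),\]
where $\dist(x,\emptyset)=\infty$. Define
\[F_n(x)=\med\big(\rho(x)l,\,H(x),\,\rho(x)u\big)+E\big(S_{\rho(x)}x\big)+T\big(\eta(x)\xi(x)\big).\]

The first term is bounded in absolute value by $\rho(x)$, and on $V$ by $(1-\delta)\rho(x)$. The second term has norm at most $(1-\rho(x))/10$. The third term has norm at most $\delta\rho(x)/8$ and vanishes outside $V$. So $F_n(x)\in B_L$. If $\rho(x)=0$, then $F_n(x)=E(x)=F_0(x)$.

If $x\in A$, then $\rho(x)=1$, $\eta(x)=0$ and $l\leq H(x)\leq u$, so $F_n(x)=H(x)$. Thus $F_n$ maps $A$ bijectively onto $Z$. If $x\in W_n\setminus A$, then $\eta(x)>0$ and the first two terms belong to $Y_0$. So $F_n(x)\in R_n$, and $F_n(x)$ determines $\eta(x)\xi(x)$, which in turn determines $x$. Since $Z\cap R_n=\emptyset$, the map $F_n$ is injective on $W_n$ and has the required image.

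It remains to show that $x\mapsto F_n(x)(y)$ is $1$-Lipschitz for each $y\in L$. The map $x\mapsto S_{\rho(x)}x$ is $2$-Lipschitz, and so is $x\mapsto\eta(x)\xi(x)$. Hence the second term is $\frac15$-Lipschitz and the third is $\frac\delta4$-Lipschitz. The value of the first term at $y$ is either $H(x)(y)$ or $v\rho(x)$ with $v\in\{l(y),u(y)\}$. By Lemma~\ref{selection}, it suffices to show that each of these three expressions, added to the other two terms at $y$, gives a $1$-Lipschitz function on $\widehat W_n$.

For $H(x)(y)$, and for $v\rho(x)$ with $|v|\leq1/2$, the Lipschitz constant of the sum is at most $\frac12+\frac15+\frac14<1$. Let $v>1/2$, so that $u(y)>1/2$, and put $I=\{j:O_j\cap M^+\ne\emptyset\}$. Since $x\geq\rho(x)$ on $M^+$, the identity \eqref{convex} shows that
\[v\rho(x)+\sum_{j\in I}\eps_jg_j(y)\,m\big(S_{\rho(x)}x,O_j\big)\]
is $v$-Lipschitz. The remaining summands of the second term contribute at most $2\sum_{j\notin I}\eps_jg_j(y)$ to the Lipschitz constant. We now use item 3) of Lemma~\ref{markers}. If $y\notin V$, then these summands vanish, as does the third term, and the total is at most $v\leq1$. If $y\in V$, then the total is at most $(1-\delta)+\delta/2+\delta/4<1$. The case $v<-1/2$ is the same, with $M^-$ in place of $M^+$.
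\end{proof}

\begin{theorem}\label{construction}
If $K$ and $L$ are compact metrizable spaces and there is a non-injective admissible map $K\to L$, then there is a non-expansive bijection $F\colon B_K\to B_L$ that is not an isometry.
\end{theorem}
\begin{proof}
Let $W_0=B_K\setminus\bigcup_{n\geq1}W_n$. Suppose that $F_0,\dots,F_{n-1}$ have been defined, and put
\[Z_n=Q_n\setminus\Big(\bigcup_{0\leq k<n}F_k(W_k)\cup\bigcup_{k\geq n}R_k\Big).\]
The set $W_0$ is closed in $B_K$, the other sets $W_k$ are open, and $F_k$ is a continuous injection on $W_k$. So $Z_n$ is Borel by Theorem~\ref{LS}. Let $F_n$ be the map given by Lemma~\ref{cap} for $Z=Z_n$. Define $F$ to be $F_n$ on $W_n$ for each $n\geq0$.

\emph{Injectivity.} For $n\geq1$ we have $F(W_n)\subset Z_n\cup R_n$. The set $Z_n$ misses $F(W_k)$ for $k<n$ by definition. The set $R_n$ misses $F(W_0)$ by \eqref{avoid}. For $1\leq k<n$ it misses both $Z_k$ and $R_k$, and hence $F(W_k)$. So the sets $F(W_n)$ are pairwise disjoint, and $F$ is injective.

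\emph{Surjectivity.} Let $h\in B_L$. If $|h|=1$ on $N$, then $\mu(h\circ\tau)=1$, so $h\circ\tau\in W_0$ and $F(h\circ\tau)=h$ by Lemma~\ref{F0}. Otherwise $h$ lies in infinitely many $Q_n$ and in at most one $R_k$. So there is an $n$ with $h\in Q_n\setminus\bigcup_{k\geq n}R_k$. Then either $h\in F(W_k)$ for some $k<n$, or $h\in Z_n\subset F(W_n)$.

\emph{Non-expansiveness.} For $n\geq1$, the points where $\rho_n=0$ lie in $W_0$, and $F=F_n$ on all of $\widehat W_n$. Let $x,x'\in B_K$. If they lie in the same $W_n$, $n\geq0$, then $\|F(x)-F(x')\|\leq\|x-x'\|$. If $x\in W_n$ with $n\geq1$ and $x'\notin W_n$, then the segment $[x,x']$ contains a point $w$ with $\rho_n(w)=0$. We have $w\in W_0$ and $\|F(x)-F(w)\|\leq\|x-w\|$. If $x'\notin W_0$, we repeat this step on the segment $[x',w]$. In this way $[x,x']$ is divided into at most three segments, and $F$ does not increase the distance between the endpoints of any of them. So $F$ is non-expansive.

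Finally, take $x\in B_K$ with $x\geq0$ that attains both values $0$ and $1$ on $\tau^{-1}(y_1)$. Then $x\in W_0$ and $\mu(x)=0$, so $\|F(x)\|=\|E(x)\|\leq1/10$. Since $\|x\|=1$ and $F(0)=0$, the map $F$ is not an isometry.
\end{proof}

\section{The space $C(K)$}

Theorem~\ref{main} follows from Lemma~\ref{admissible} and Theorems~\ref{rigid} and~\ref{construction}. Let us apply it with $K=L$, starting with the positive results.

\begin{corollary}\label{positive}
The unit ball is plastic in each of the following spaces:
\begin{enumerate}[1)]
\item $\ell_\infty(\Gamma)$, for every set $\Gamma$;
\item $C(K)$, where $K$ is any compact space with $K'$ finite;
\item $C(K)$, where $K$ is Cook's continuum \cite{Cook}, a metrizable continuum with more than one point whose only non-constant continuous self-map is the identity.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\ell_\infty(\Gamma)=C(\beta\Gamma)$. An admissible self-map of $\beta\Gamma$ permutes $\Gamma$. So it is the continuous extension of a permutation, which is a homeomorphism. In case 2), an admissible self-map permutes $K\setminus K'$ and maps the finite set $K'$ onto itself, so it is injective. Case 3) is immediate.
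\end{proof}

\begin{corollary}\label{negative}
Let $K$ be a compact metrizable space with an open subset homeomorphic to the Cantor set or to $\R^d$ for some $d\geq1$. Then $B_K$ is not plastic. In particular, the unit ball of $C[0,1]$ is not plastic.
\end{corollary}
\begin{proof}
Let $\tau$ be the identity outside the given open set. On the Cantor set $\{0,1\}^\N$, let $\tau$ be the shift that deletes the first coordinate. On $\R^d$, let $\tau(0)=0$ and $\tau(v)=\phi(|v|)v/|v|$ for $v\ne0$. Here $\phi(t)=t$ outside $(1,2)$, and on $[1,2]$ the function $\phi$ is a non-injective continuous piecewise affine map onto $[1,2]$ with non-zero slopes. In both cases $\tau$ is admissible and not injective.
\end{proof}

When the isolated points are dense, the criterion involves only the derived set.

\begin{corollary}\label{dense}
Let $K$ be a compact metrizable space with a dense set of isolated points. Then $B_K$ is plastic if and only if every continuous surjection $K'\to K'$ is injective.
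\end{corollary}
\begin{proof}
An admissible self-map permutes $D=K\setminus K'$ and maps $K'$ onto itself. So we may assume $K'\ne\emptyset$, and it suffices to extend a given continuous surjection $\sigma\colon K'\to K'$ to a continuous map $\tau\colon K\to K$ that permutes $D$. Such a map is admissible because $D$ is dense.

We use the standard back-and-forth argument. Fix a metric $d$ on $K$ and an enumeration of $D$. For $p\in D$ let $\pi(p)$ be a nearest point of $K'$. By compactness, $d(p,\pi(p))\to0$ along the enumeration. Every neighbourhood of a point of $K'$ contains infinitely many points of $D$. At step $n$, take the first $p\in D$ at which $\tau$ is undefined, and send it to an unused point of $D$ within $1/n$ of $\sigma(\pi(p))$. Then take the first $q\in D$ that is not yet a value of $\tau$, and choose $w\in K'$ with $\sigma(w)=\pi(q)$. Put $\tau(p')=q$, where $p'\in D$ is a new point so close to $w$ that $d(\sigma(\pi(p')),\sigma(w))<1/n$. The result is a permutation of $D$ with $d(\tau(p),\sigma(\pi(p)))\to0$ along the enumeration. Together with $\sigma$, it forms a continuous map on $K$.
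\end{proof}

\begin{corollary}\label{zerodim}
Let $K$ be a zero-dimensional compact metrizable space. Then $B_K$ is plastic if and only if $K'$ is finite. In particular, for a countable ordinal $\alpha$, the unit ball of $C[0,\alpha]$ is plastic if and only if $\alpha<\omega^2$.
\end{corollary}
\begin{proof}
Sufficiency is contained in Corollary~\ref{positive}, and was first proved in \cite{Fak}. Let $K'$ be infinite. If the isolated points are not dense in $K$, then $K$ contains a clopen copy of the Cantor set, and Corollary~\ref{negative} applies. Otherwise, by Corollary~\ref{dense}, we need a non-injective continuous surjection of $K'$ onto itself. If the space $K'$ has only finitely many isolated points, then their complement in $K'$ is a clopen Cantor set, and we use the shift on it. If it has infinitely many, choose a convergent sequence $(p_k)$ of distinct isolated points of $K'$. Send $p_{k+1}$ to $p_k$ for all $k\geq1$, and fix all other points.
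\end{proof}

Metrizability is used essentially in Theorem~\ref{construction}, and we do not know whether the converse part of Theorem~\ref{main} holds without it. In particular, we do not know whether the unit ball of $L_\infty[0,1]$ is plastic. We also leave open the corresponding classification of the spaces $C_0(L)$ with $L$ non-compact.

\begin{thebibliography}{99}

\bibitem{NPW} S.~A.~Naimpally, Z.~Piotrowski and E.~J.~Wingler, \emph{Plasticity in metric spaces}, J. Math. Anal. Appl. \textbf{313} (2006), 38--48.

\bibitem{CKOW} B.~Cascales, V.~Kadets, J.~Orihuela and E.~J.~Wingler, \emph{Plasticity of the unit ball of a strictly convex Banach space}, RACSAM \textbf{110} (2016), 723--727.

\bibitem{KZ16} V.~Kadets and O.~Zavarzina, \emph{Plasticity of the unit ball of $\ell_1$}, Visnyk of V.~N.~Karazin Kharkiv National University, Ser. Mathematics, Applied Mathematics and Mechanics \textbf{83} (2016), 4--9.

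\bibitem{KZ18} V.~Kadets and O.~Zavarzina, \emph{Nonexpansive bijections to the unit ball of the $\ell_1$-sum of strictly convex Banach spaces}, Bull. Aust. Math. Soc. \textbf{97} (2018), 285--292.

\bibitem{AKZ} C.~Angosto, V.~Kadets and O.~Zavarzina, \emph{Non-expansive bijections, uniformities and polyhedral faces}, J. Math. Anal. Appl. \textbf{471} (2019), 38--52.

\bibitem{Leo} N.~Leo, \emph{Plasticity of the unit ball of $c$ and $c_0$}, J. Math. Anal. Appl. \textbf{507} (2022), 125718.

\bibitem{Fak} M.~Fakhoury, \emph{Plasticity of the unit ball of some $C(K)$ spaces}, J. Math. Anal. Appl. \textbf{530} (2024), 127688.

\bibitem{Tang} J.~Tang, \emph{Plasticity of the closed unit ball of real $c_0$}, preprint (2026), arXiv:2611.38716.

\bibitem{HL} R.~Haller and N.~Leo, \emph{Plasticity of the unit ball of the real Banach space $\ell_\infty$}, preprint (2026), arXiv:2607.04892.

\bibitem{CS} M.~J.~Colbrook and S.~Sadeghi, \emph{A separable Banach space with a nonplastic unit ball}, preprint (2026), arXiv:2612.12098.

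\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{Cook} H.~Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. \textbf{60} (1967), 241--249.

\end{thebibliography}

\end{document}
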